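\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\df}{\mathrm{df}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\newtheorem{thi}{Theorem}
\newtheorem{pbi}[thi]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Steinberg decompositions of functors with noetherian values}
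\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Steinberg decomposition of Djament, Touzé and Vespa to functors from an additive category to an arbitrary abelian category. A finitely supported functor with noetherian values is polynomial on the cosets of an ideal of finite index. On the projective modules over a ring, commutative or not, one noetherian value suffices. We deduce, for all rings, the conjecture of these authors on local noetherianity and local finiteness. Over an algebraically closed field, we characterise the simple functors that have a Steinberg decomposition, and the rings over which every finitely generated functor with finite-dimensional values decomposes.
\end{abstract}

\maketitle

\noindent\emph{Keywords:} functor categories, polynomial functors, simple functors, tensor decomposition, noetherianity.

\smallskip
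\noindent\emph{MSC 2020:} 18A25, 18E05, 18E10, 16P40, 20G05.

\section*{Introduction}

\subsubsection*{Representations of additive categories}
Let $\A$ be a small additive category and $K$ a commutative field. We write $\F(\A;K)$ for the category of all functors from $\A$ to $K$-vector spaces, and $\F^\df(\A;K)$ for those with finite-dimensional values. When $\A$ is the category $\PP(A)$ of finitely generated projective modules over a ring $A$, we write $\F(A,K)$ and $\F^\df(A,K)$.

Two families of functors are comparatively well understood. A functor $F$ is \emph{polynomial} \cite{EML} if the maps $F_{x,y}:\A(x,y)\to\Hom(F(x),F(y))$ are polynomial of bounded degree, and \emph{Hom-polynomial} if the degree is allowed to depend on $(x,y)$. It is \emph{antipolynomial} if it factors through a quotient $\A/\I$ whose groups of morphisms are finite, of order invertible in $K$. For the structure of the second family, see \cite{DG}.

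\begin{pbi}
Which functors can be assembled from these two families, and how?
\end{pbi}

\subsubsection*{Known decomposition theorems}
Building on work of Steinberg \cite{St}, Djament, Touzé and Vespa proved that a finitely generated functor of $\F^\df(\A;K)$ is the diagonal of a unique bifunctor which is antipolynomial in one variable and Hom-polynomial in the other \cite[Th.~4.10]{DTV}. The latter dependence is polynomial if the functor has finite length. For $K$ algebraically closed, the simple objects of $\F^\df(\A;K)$ are therefore the products of a simple polynomial functor and a simple antipolynomial one \cite[Cor.~4.13]{DTV}, and the polynomial factor decomposes further \cite[Th.~5.5]{DTV}. The proof uses the Jordan decomposition, so it needs finite-dimensional spaces over a commutative field.

The strongest later results known to us are those of Djament and Touzé \cite{DT}. They take a \emph{commutative} ring $A$ at the source and a \emph{commutative} noetherian ring $k$ of coefficients, and consider finitely generated functors with finitely generated values. They show that these are noetherian, and that they decompose with a polynomial variable if the finite quotients of $A$ have invertible order in $k$. If $A$ is noetherian and $k$ is a field, they show that such a functor is the diagonal of a bifunctor which is polynomial in one variable and factors through a finite quotient of $A$ in the other. They stress that both commutativity assumptions are essential to their method, and they single out endofunctors of finite-dimensional spaces over a general skew field as an almost unexplored case.

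We remove both assumptions, and weaken the finiteness condition on the values.

\subsubsection*{Global decomposition with arbitrary coefficients}
An object $s$ is a \emph{support} of $F$ if $F$ is generated by $F(s)$; \emph{cosupports} are defined dually. An ideal $\I$ of $\A$ is \emph{cofinite} if all the groups $\A(x,y)/\I(x,y)$ are finite. We call $F$ \emph{quasi-polynomial} if, for some cofinite ideal $\I$, the maps $F_{x,y}$ are polynomial of bounded degree on the cosets of $\I(x,y)$. Here is our main result.

\begin{thi}[Theorems~\ref{th-main} and~\ref{th-bif}]\label{i-main}
Let $\E$ be any abelian category, and let $F:\A\to\E$ be a functor with noetherian values which has a support.
\begin{enumerate}
\item There is a cofinite ideal $\I$ such that each $F_{x,y}$ is polynomial on the cosets of $\I(x,y)$. The degree is bounded when $x$ is arbitrary and $y$ runs over the powers of a fixed object.
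\item If $\E$ is $K$-linear, $F$ is the diagonal of a unique bifunctor which is antipolynomial in the first variable and Hom-polynomial in the second. It is polynomial in the second variable if $F$ has a cosupport.
\end{enumerate}
\end{thi}

For simple functors we obtain a necessary and sufficient condition. A simple functor is \emph{endofinite} if its values are finite-dimensional over its division ring of endomorphisms. The introduction of \cite{DTV} notes that finite dimension over the \emph{centre} of this ring would suffice for the results of that paper.

\begin{thi}[Theorem~\ref{th-simple}]\label{i-simple}
Let $K$ be algebraically closed. A simple functor of $\F(\A;K)$ is the tensor product of a simple polynomial functor and a simple antipolynomial functor if and only if it is quasi-polynomial. The factors are then unique. Every endofinite simple functor is of this form.
\end{thi}

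\subsubsection*{Functors on projective modules}
Over a ring, a single value controls the functor.

\begin{thi}[Theorem~\ref{th-ring}]\label{i-ring}
Let $A$ be any ring and $\E$ any abelian category. Suppose that $F:\PP(A)\to\E$ has support $A^n$ and that $F(A^{n+1})$ is noetherian. Then all the values of $F$ are noetherian, $F$ is a noetherian functor, and $F$ is quasi-polynomial.
\end{thi}

One cannot replace $n+1$ by $n$ (Remark~\ref{rem-sharp}). The theorem yields both parts of \cite[Conj.~11.11]{DTV} for all rings (Corollary~\ref{cor-conj}); the commutative case is proved in \cite{DT}. It also shows that finitely generated endofunctors of the finite-dimensional spaces over an infinite skew field are polynomial and of finite length.

The next result settles Problem~1 for the simple functors that come from finite-dimensional representations of the multiplicative monoids $\M_n(A)$.

\begin{thi}[Theorems~\ref{th-onevalue} and~\ref{th-dicho}]\label{i-one}
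Let $K$ be algebraically closed, $A$ any ring, and $F$ a simple functor of $\F(A,K)$ with $0<\dim F(A^n)<\infty$. Then $F$ has a decomposition as in Theorem~\ref{i-simple} if and only if $\dim F(A^{n+1})<\infty$, and in that case all its values are finite-dimensional. This applies in particular whenever $F$ is polynomial.
\end{thi}

The last assertion was known for commutative $A$ \cite[Prop.~6.3]{DTV}, and was expected to fail for some noncommutative rings \cite[Rem.~6.4]{DTV}.

\subsubsection*{Finitely generated functors}
One would like the bifunctor decomposition of \cite{DT} to hold over every ring. It does not, even for finitely generated rings. We determine its exact range, and give a substitute which is always valid. Call a finite-dimensional $A\otimes_\Z K$-module \emph{discrete} if $A$ acts on it through a finite ring, and \emph{connected} if it has no discrete composition factor.

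\begin{thi}[Theorems~\ref{th-filt} and~\ref{th-split}, Proposition~\ref{pr-noeth}]\label{i-fg}
Let $K$ be algebraically closed and $A$ any ring.
\begin{enumerate}
\item Every finitely generated functor of $\F^\df(A,K)$ has a finite filtration with quotients $T_i\otimes S_i$, where $T_i$ factors through a finite quotient of $A$ and $S_i$ is simple polynomial.
\item Let $K$ have positive characteristic. All these functors are diagonals of bifunctors factoring through a finite quotient of $A$ in one variable and polynomial in the other if and only if every finite-dimensional $A\otimes_\Z K$-module is the direct sum of a discrete module and a connected one. This holds if $A$ is left and right noetherian.
\end{enumerate}
\end{thi}

In characteristic $0$ the bifunctor decomposition always holds (Corollary~\ref{cor-nofinite}).

\subsubsection*{Methods and scope}
The proof of Theorem~\ref{i-main}(1) uses no eigenvalues. It studies which iterated differences of $F$ vanish, by an argument modelled on the construction of associated primes. Noetherianity is reduced to the Gröbner argument of Sam and Snowden \cite{SS}; see also \cite{PS,Dj}. Theorem~\ref{i-one} uses a minimal-length argument from the theory of generalised polynomial identities \cite{Mar}. Theorem~\ref{i-fg} uses algebraic rings, as do \cite{Gre,KS,Rap,BRV} in other settings.

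We do not describe the simple functors which are not quasi-polynomial. Theorem~\ref{i-fg} is proved only for algebraically closed $K$, whereas \cite{DT} treats commutative noetherian rings over any field. When both rings are commutative, several of our statements overlap with \cite{DT}, to which priority belongs.

\subsubsection*{Conventions}
Throughout, $\A$ is an essentially small additive category, $\E$ an abelian category and $K$ a commutative field. Rings are unital and ideals are two-sided. The objects of $\PP(A)$ are right modules, and we identify the ideals of $\PP(A)$ with those of $A$. We write $(a;b)$ for a morphism into a direct sum and $(a,b)$ for a morphism out of one. Tensor products of vector spaces are over $K$.

\part{Preliminaries}

\section{Polynomial and quasi-polynomial functors}

\subsection{Degree along an ideal}
Let $G$ be an abelian group. Functions from $G$ to an abelian group are extended linearly to the group ring $\Z[G]$, in which $[f][g]=[f+g]$. Put $u(h)=[h]-[0]$, so that
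\begin{equation}\label{eq-u}
u(h-h')=[-h']\,\big(u(h)-u(h')\big).
\end{equation}
For a subgroup $H$, let $\fa_H$ be the ideal generated by the $u(h)$ with $h\in H$. A function has \emph{degree $\le d$ along $H$} if it vanishes on $\fa_H^{d+1}$. This means that it is polynomial of degree $\le d$, in the sense of \cite{EML}, on each coset of $H$.

\begin{defi}
Let $\I$ be an ideal of $\A$. A functor $F:\A\to\E$ has \emph{degree $\le d$ along $\I$} if each $F_{x,y}$ has degree $\le d$ along $\I(x,y)$. It is \emph{Hom-polynomial along $\I$} if this holds with $d$ depending on $(x,y)$. It is \emph{quasi-polynomial} if it has finite degree along a cofinite ideal.
\end{defi}

An object $s$ is a \emph{support} of $F$ if, for every $x$, the morphisms $F(g)$ with $g\in\A(s,x)$ are jointly epimorphic. The dual notion is that of \emph{cosupport}. A finitely generated functor of $\F(\A;K)$ has a support. If $F\in\F(\A;K)$ is simple, every $s$ with $F(s)\ne0$ is a support and a cosupport.

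\begin{lm}\label{lm-supp}
Let $s$ be a support of $F$, and suppose that $F_{s,t}$ has degree $\le d$ along $\I(s,t)$. Then $F_{x,t}$ has degree $\le d$ along $\I(x,t)$ for all $x$. If $t$ is a cosupport, then $F$ has degree $\le d$ along $\I$.
\end{lm}

\begin{proof}
For $a:s\to x$ and $b:y\to t$, the map $f\mapsto bfa$ is additive and sends $\I(x,y)$ into $\I(s,t)$. Hence $F(b)F(\theta)F(a)=0$ for $\theta\in\fa_{\I(x,y)}^{d+1}$. Take $b=1_t$ for the first assertion, and all $b$ for the second.
\end{proof}

\subsection{Results used from \cite{DTV}}
An endofunctor of $K$-vector spaces is \emph{elementary} if it is the image of the norm $(V^{\otimes d}\otimes M)_{\Si_d}\to(V^{\otimes d}\otimes M)^{\Si_d}$ for some $d\ge0$ and some simple $K[\Si_d]$-module $M$. A simple functor $T$ is \emph{absolutely simple} if $\End(T)=K$. This is automatic if $K$ is algebraically closed and $T$ has finite-dimensional values. We write $\boxtimes$ for the exterior tensor product, $\Delta^*$ for restriction to the diagonal, and $cr_d$ for the $d$-th cross-effect.

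\begin{pr}[Djament--Touzé--Vespa]\label{pr-dtv}\
\begin{enumerate}
\item\label{d1} If $T$ is absolutely simple, the subfunctors of $T\boxtimes X$ are the $T\boxtimes X'$ with $X'\subset X$ \cite[Prop.~3.2 and its proof]{DTV}.
\item\label{d2} The functor $cr_d$ is adjoint on both sides to $\Delta^*$, defined on the functors of $d$ variables that vanish when one variable is $0$. If $F$ is simple and polynomial of degree $d\geq1$, then $cr_dF$ is a finite direct sum of simple multi-additive functors \cite[Prop.~2.16, 2.21]{DTV}.
\item\label{d3} A simple functor of degree $d$ which is a quotient of a tensor product of $d$ absolutely simple additive functors is isomorphic to a finite product $\bigotimes_\pi E_\pi\circ\pi$, with $E_\pi$ elementary and the $\pi$ distinct absolutely simple additive functors. The $E_\pi$ are unique, and every such product is absolutely simple. If $K$ is algebraically closed, every simple polynomial functor of $\F^\df(\A;K)$ has this form, with the $\pi$ in $\F^\df(\A;K)$ \cite[Th.~5.3, 5.5]{DTV}.
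\item\label{d4} A polynomial functor $\PP(A)\to\E$ whose values have finite length has finite length. If $A$ is finite of order invertible in $K$, the finitely generated functors of $\F(A,K)$ have finite length \cite[Lem.~11.10, Prop.~11.7]{DTV}.
\item\label{d5} For every ring $A$, tensor products in $\F^\df(A,K)$ preserve finite generation and finite length \cite[Prop.~1.3, Cor.~12.5]{DTV}.
\end{enumerate}
\end{pr}

\part{Steinberg decompositions}

\section{Functors with noetherian values}

\subsection{Statements}

\begin{thm}\label{th-main}
Let $F:\A\to\E$ be a functor with noetherian values and with a support $s$. There is a cofinite ideal $\I$ of $\A$ with the following property. For every object $y$ there is an integer $d$ such that $F_{x,y^N}$ has degree $\le d$ along $\I(x,y^N)$ for all $x$ and all $N$.
\end{thm}

Passing to opposite categories gives the dual statement, for functors with artinian values and a cosupport. A bound on the degree has the following consequence.

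\begin{pr}\label{pr-filt}
Suppose that $F:\A\to\E$ has noetherian values, support $s$, and degree $\le d$ along a cofinite ideal $\I$. Then $F$ has a filtration $F=F_0\supset\dots\supset F_{d+1}=0$ in which $F_k/F_{k+1}$ is a quotient of
\[\Z[(\A/\I)(s,-)]\otimes_\Z S_k,\]
where $S_k:\A\to\E$ is polynomial of degree $\le k$ and has noetherian values.
\end{pr}

\subsection{A lemma on words}
A \emph{word} in an abelian group $G$ is a finite multiset of elements of $G$, called its letters. Concatenation is written multiplicatively. For a set $Z$ of words, put $H_Z(w)=\{h\in G: wh\in Z\}$.

\begin{lm}\label{lm-words}
Suppose that $Z$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] $Z$ is stable under adding letters.
\item[(b)] Each $H_Z(w)$ is a subgroup of $G$.
\item[(c)] Each subset $Y\subset G$ has a finite subset $Y_0$ such that, for every word $w$, $Y_0\subset H_Z(w)$ implies $Y\subset H_Z(w)$.
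\item[(d)] There is a finite set $\Sigma\subset G$ such that, for every $h\in G$, the word with letters $h-e$ $(e\in\Sigma)$ lies in $Z$.
\end{enumerate}
Then there are a subgroup $H$ of finite index and an integer $k$ such that all words of length $k$ in $H$ lie in $Z$.
\end{lm}

\begin{proof}
Say that a pair $(H,k)$, with $H$ of finite index, \emph{works} for $w$ if $wv\in Z$ for all words $v$ of length $k$ in $H$. Let $Z'\supset Z$ be the set of words for which some pair works. We must show that $Z'$ contains the empty word.

Finitely many words of $Z'$ admit a common pair: intersect the subgroups and take the largest $k$. Applying (b) and (c) to the words $wv$, we see that $Z'$ satisfies (b) and (c), with the same sets $Y_0$. It clearly satisfies (a) and (d). More precisely, take $Y=H_{Z'}(w)$. A pair $(H,k)$ which works for all $we$ with $e\in Y_0$ works for all $wh$ with $h\in Y$. If $Y$ has finite index, then $(H\cap Y,k+1)$ works for $w$. Thus
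\begin{equation}\label{eq-sat}
H_{Z'}(w)\text{ has finite index}\ \Longrightarrow\ w\in Z'.
\end{equation}

The subgroups $H_{Z'}(w)$ satisfy the ascending chain condition, by (c) applied to the union of a chain. Suppose that some word is not in $Z'$, and choose $w\notin Z'$ with $P=H_{Z'}(w)$ maximal. If $h\notin P$, then $wh\notin Z'$ and $H_{Z'}(wh)\supset P$, so $H_{Z'}(wh)=P$. By induction, $wv\notin Z'$ for every word $v$ with no letter in $P$. By (a) and (d), each $h\in G$ therefore satisfies $h-e\in P$ for some $e\in\Sigma$. So $P$ has finite index, which contradicts \eqref{eq-sat}.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}
Fix objects $x,y$ and put $G=\A(x,y)$. Call a word $h_1\cdots h_k$ in $G$ \emph{null} if
\begin{equation}\label{eq-null}
F\big([f]\,u(b_1h_1a)\cdots u(b_kh_ka)\big)=0
\end{equation}
for all objects $z,z'$ and all morphisms $a:z\to x$, $b_i:y\to z'$ and $f:z\to z'$. The product is taken in $\Z[\A(z,z')]$.

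\begin{lm}\label{lm-null}
The set of null words satisfies conditions (a)--(d) of Lemma~\ref{lm-words}.
\end{lm}

\begin{proof}
Condition (a) is clear, and (b) follows from \eqref{eq-u}.

Put $t=x\oplus s$, and let $q:t\to x$ be the projection. To check that a word is null, it suffices to check \eqref{eq-null} for $z=t$ and $a=q$. Indeed, $s$ is a support, and for $g:s\to z$ and $J\subset\{1,\dots,k\}$ we have
\[\Big(f+\sum_{i\in J}b_ih_ia\Big)g=\Big((0,fg)+\sum_{i\in J}b_ih_iq\Big)\circ(ag;1_s).\]

A \emph{test function} on $G$ is a finite sum
\[\varphi(h)=\sum_j n_jF(f_j+b_jhq),\qquad n_j\in\Z,\quad f_j:t\to z',\quad b_j:y\to z'.\]
Put $\gamma_h=(1_t;hq):t\to t\oplus y$. Then $\varphi(h)=\Phi\circ F(\gamma_h)$, where $\Phi=\sum_jn_jF\big((f_j,b_j)\big)$ does not depend on $h$. Let $Y\subset G$. As $F(t\oplus y)$ is noetherian, there is a finite $Y_0\subset Y$ such that
\[\im F(\gamma_h)\subset\sum_{e\in Y_0}\im F(\gamma_e)\quad\text{for all }h\in Y.\]
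Hence \emph{every test function which vanishes on $Y_0$ vanishes on $Y$}.

For a fixed word $w$, the nullity of $wh$ is expressed by the vanishing at $h$ of a family of test functions. This proves (c). For (d), let $\Sigma$ be the set $Y_0$ attached to $Y=G$. For any $f$ and $(b_e)_{e\in\Sigma}$, the map
\[h\longmapsto F\Big([f]\prod_{e\in\Sigma}u\big(b_e(h-e)q\big)\Big)\]
is a test function, as one sees by expanding the product. It vanishes on $\Sigma$ because $u(0)=0$. So it vanishes on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $\I(x,y)$ be the set of $h\in\A(x,y)$ such that the word $h^k$ is null for some $k\geq1$. If $h^k$ and $h'^k$ are null, all words of length $2k$ in $\{h,h'\}$ are null. Replacing the letters one at a time by $h-h'$, using (b), we see that $(h-h')^{2k}$ is null. So $\I(x,y)$ is a subgroup. The form of \eqref{eq-null} shows that $\I$ is stable under composition on both sides. It is cofinite by Lemmas~\ref{lm-words} and~\ref{lm-null}.

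Now apply (c) to $Y=\I(s,y)$. By the pigeonhole principle, there is a $d$ such that all words of length $d+1$ in the finite set $Y_0$ are null. Replacing letters one at a time, using (c), we see that all words of length $d+1$ in $\I(s,y)$ are null. The ideal $\fa_{\I(s,y^N)}$ is generated by the $u(\iota_jh)$, where $h\in\I(s,y)$ and $\iota_j:y\to y^N$ is the inclusion of a summand. By \eqref{eq-null}, $F_{s,y^N}$ has degree $\le d$ along $\I(s,y^N)$ for all $N$. Lemma~\ref{lm-supp} concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{pr-filt}}
Extend $h\mapsto F\big((1_s;h)\big)$ linearly to a map
\[\tilde F:\Z[\A(s,y)]\to\E\big(F(s),F(s\oplus y)\big).\]
Let $N_k(y)$ be the sum of the images of the $\tilde F(\theta)$ for $\theta\in\fa_{\I(s,y)}^k$. This sum exists because $F(s\oplus y)$ is noetherian. The $N_k$ form a decreasing sequence of subfunctors of $F(s\oplus-)$, and $N_{d+1}=0$. Since $s$ is a support, the projections $s\oplus y\to y$ induce an epimorphism $N_0\to F$. Let $F_k$ be the image of $N_k$.

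For $h_1,\dots,h_k\in\I(s,y)$, the morphism $\tilde F(u(h_1)\cdots u(h_k))$ induces a morphism $\mu(h_1,\dots,h_k):F(s)\to N_k(y)/N_{k+1}(y)$, which is additive in each $h_i$. The images of these morphisms generate a subfunctor $S_k$ of $N_k/N_{k+1}$, with noetherian values. It is polynomial of degree $\le k$, because $S_k(f)\mu(h_1,\dots,h_k)=\mu(fh_1,\dots,fh_k)$.

An element $g\in\A(s,y)$ acts on $F(s\oplus y)$ through the automorphism $\left(\begin{smallmatrix}1&0\\g&1\end{smallmatrix}\right)$. This action is natural in $y$ and takes $\tilde F(\theta)$ to $\tilde F([g]\theta)$. So it preserves the $N_k$, the subgroup $\I(s,y)$ acts trivially on $N_k/N_{k+1}$, and the translates of $S_k$ generate $N_k/N_{k+1}$. This gives an epimorphism $\Z[(\A/\I)(s,-)]\otimes_\Z S_k\to N_k/N_{k+1}$, as required.\qed

\section{Global tensor decomposition}

\subsection{Statements}
As in \cite{DTV}, a cofinite ideal $\I$ is \emph{$K$-cotrivial} if the orders of the groups $(\A/\I)(x,y)$ are invertible in $K$. A bifunctor is \emph{antipolynomial in the first variable} if it factors through $\A/\I\times\A$ for such an ideal.

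\begin{thm}\label{th-bif}
Let $\E$ be $K$-linear, and let $F:\A\to\E$ have noetherian values and a support. Then $F\simeq\Delta^*B$ for a bifunctor $B:\A\times\A\to\E$ which is antipolynomial in the first variable and Hom-polynomial in the second. It is unique up to isomorphism. If $F$ has a cosupport, $B$ is polynomial in the second variable.
\end{thm}

\begin{thm}\label{th-simple}
Let $K$ be algebraically closed and let $F$ be a simple functor of $\F(\A;K)$. The following are equivalent.
\begin{enumerate}
\item $F\simeq T\otimes S$, with $T$ simple antipolynomial and $S$ simple polynomial.
\item $F$ is quasi-polynomial.
\item There are an object $s$ with $F(s)\neq0$ and a cofinite ideal $\I$ such that $F_{s,s}$ has finite degree along $\I(s,s)$.
\end{enumerate}
These conditions hold if $F$ is endofinite. The factors $T$ and $S$ are unique up to isomorphism, and every product as in (1) is simple.
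\end{thm}

\subsection{Separation of the variables}
This subsection adapts \cite[Lem.~4.20--4.22]{DTV}. Let $k$ be a commutative ring.

\begin{lm}\label{lm-ext}
Let $H\subset G$ be a subgroup whose index $m$ is finite and invertible in $k$. Let $\varphi$ be a function of degree $\le d$ along $H$, from $G$ to a $k$-module. There is a unique function $\tilde\varphi$ on $G/H\times G$, polynomial in the second variable, such that $\tilde\varphi(\bar g,g)=\varphi(g)$. Its degree in that variable is at most $d$.
\end{lm}

\begin{proof}
Working coset by coset, it suffices to show that $k[H]/\fa_H^{d+1}\to k[G]/\fa_G^{d+1}$ is bijective for every $d$. In both algebras the group $1+\fa$ is uniquely $m$-divisible, since it has a finite filtration by $k$-modules. So $[g]\mapsto[mg]^{1/m}$ defines an algebra map in the other direction, and it is the inverse.
\end{proof}

\begin{pr}\label{pr-sep}
Let $\E$ be $k$-linear, and let $\I$ be a cofinite ideal such that the orders of the $(\A/\I)(x,y)$ are invertible in $k$. Then $\Delta^*$ is an equivalence from the bifunctors $\A/\I\times\A\to\E$ that are Hom-polynomial in the second variable to the functors $\A\to\E$ that are Hom-polynomial along $\I$. Degree $\le d$ in the second variable corresponds to degree $\le d$ along $\I$.
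\end{pr}

\begin{proof}
If $F=\Delta^*B$, then $F(f+h)=B(\bar f,f+h)$ for $h$ in $\I$, so $F$ has the stated property. Conversely, given $F$, Lemma~\ref{lm-ext} provides unique morphisms $B(\bar f,g):F(x)\to F(y)$, polynomial in $g$, with $B(\bar f,f)=F(f)$. Uniqueness in the variables $(\bar f,g)$ gives $B(\bar f'\bar f,f'g)=F(f')B(\bar f,g)$. Uniqueness in the variables $(\bar f',g')$ then gives $B(\bar f'\bar f,g'g)=B(\bar f',g')B(\bar f,g)$. So $B$ is a functor on the full subcategory of objects $(x,x)$. In the same way, a natural transformation $F\to F'$ commutes with all the $B(\bar f,g)$. Finally, each $(x,y)$ is a retract of $(x\oplus y,x\oplus y)$, so functors and natural transformations extend uniquely to $\A/\I\times\A$.
\end{proof}

\begin{lm}\label{lm-enlarge}
Let $\E$ be $K$-linear. If $F$ is Hom-polynomial along a cofinite ideal $\I$, it is Hom-polynomial along a $K$-cotrivial ideal $\I'$. If $F$ also has a support and a cosupport, it has finite degree along $\I'$.
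\end{lm}

\begin{proof}
In characteristic $0$ take $\I'=\I$. In characteristic $p$, let $\I'/\I$ be the $p$-primary part of $\A/\I$. The augmentation ideal of a finite $p$-group is nilpotent over $K$. So in $K[\A(x,y)]$ a power of $\fa_{\I'(x,y)}$ lies in $\fa_{\I(x,y)}$. The last assertion follows from Lemma~\ref{lm-supp}.
\end{proof}

\subsection{Proofs of Theorems~\ref{th-bif} and~\ref{th-simple}}

\begin{proof}[Proof of Theorem~\ref{th-bif}]
Combine Theorem~\ref{th-main}, Lemma~\ref{lm-enlarge} and Proposition~\ref{pr-sep}. For uniqueness, note that the intersection of two $K$-cotrivial ideals is $K$-cotrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-simple}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear, and Lemma~\ref{lm-supp} gives (3)$\Rightarrow$(2). If $F$ is endofinite, Theorem~\ref{th-main} applies to $F$ viewed as a functor to $\End(F)$-modules, and yields (3).

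Assume (2). By Lemma~\ref{lm-enlarge} and Proposition~\ref{pr-sep}, $F=\Delta^*B$ with $B$ defined on $\A/\I\times\A$, polynomial in the second variable, and $\I$ $K$-cotrivial. Both categories in that proposition are closed under subfunctors, so $B$ is simple. Choose $(x,y)$ with $B(x,y)\ne0$. This space is a module over the finite-dimensional algebra $K[(\A/\I)(x,x)]$, so it contains a simple submodule $L$. Let $T$ be the subfunctor of $B(-,y)$ generated by $L$. Since $(x,y)$ is a cosupport of $B$, the object $x$ is a cosupport of $B(-,y)$, and therefore $T$ is simple. It has finite-dimensional values, so it is absolutely simple.

Put $S(z)=\Hom(T,B(-,z))$. The evaluation map $T\boxtimes S\to B$ is injective and nonzero, hence an isomorphism. Thus $S$ is simple and polynomial, which proves (1). The bifunctor $B$ is unique and determines $T$ and $S$. Conversely, for $T$ and $S$ as in (1), $T\boxtimes S$ is simple by Proposition~\ref{pr-dtv}(\ref{d1}), and so is $T\otimes S$ by Proposition~\ref{pr-sep}.
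\end{proof}

\section{Tensor decomposition of polynomial simple functors}

\subsection{Statement}
In \cite[Th.~5.5]{DTV} all values are assumed finite-dimensional. One value is enough.

\begin{thm}\label{th-onevalue}
Let $K$ be algebraically closed, and let $F$ be a simple polynomial functor of $\F(\A;K)$ with $0<\dim F(s)<\infty$ for some $s$. Then $F$ is a finite product $\bigotimes_\pi E_\pi\circ\pi$, where the $E_\pi$ are elementary and the $\pi$ are distinct absolutely simple additive functors with $\dim\pi(s)<\infty$. If $\A=\PP(A)$ and $s=A^n$, all the values of $F$ are finite-dimensional.
\end{thm}

\subsection{Operators of finite rank}

\begin{lm}\label{lm-rank}
Let $C$ be a subalgebra of $\End_K(V)$. Let $g_1,\dots,g_r\in\End_K(V)$ satisfy $g_ic=\sigma_i(c)g_i$ for automorphisms $\sigma_i$ of $C$. Suppose that $\sum_iCg_i$ contains a nonzero operator of finite rank, and that one of the following holds:
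\begin{enumerate}
\item[(i)] $V$ is a semisimple $C$-module;
\item[(ii)] every nonzero $C$-submodule of $V$ is faithful.
\end{enumerate}
Then $V$ has a simple $C$-submodule on which some element of $C$ has finite nonzero rank.
\end{lm}

\begin{proof}
Choose a nonzero operator $\theta=\sum_{i\in J}c_ig_i$ of finite rank with $|J|$ minimal. For $j\in J$ and $a\in C$, the operator $c_ja\theta-\theta\sigma_j^{-1}(ac_j)$ has finite rank and lies in $\sum_{i\in J\setminus\{j\}}Cg_i$. So it is zero. Hence every $c_j$ maps the submodule $L=C\theta V$ into the finite-dimensional space $\theta V$.

In case (i), write $V=L\oplus L'$. If all the $c_j$ killed $L$, we would have $\theta V\subset\sum_jc_jV\subset L'$, which is absurd. So some $c_j$ is nonzero on a simple summand of $L$.

In case (ii), fix $j$. Then $c_j\neq0$, so $c_j$ is nonzero on every nonzero submodule. Choose a nonzero submodule $L_1\subset L$ with $\dim c_jL_1$ minimal. Every nonzero submodule $L_2$ of $L_1$ satisfies $c_jL_2=c_jL_1$, so it contains $Cc_jL_1$. This last module is therefore simple, and it has the required property.
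\end{proof}

\subsection{Proof of Theorem~\ref{th-onevalue}}
We may assume that $F$ has degree $d\ge1$. Put $R=K\otimes_\Z\End(s)$ and $V=cr_dF(s,\dots,s)$. By Proposition~\ref{pr-dtv}(\ref{d2}), $V$ is a semisimple $R^{\otimes d}$-module, and $\Si_d$ acts on it compatibly with the permutation of factors. The adjunction maps
\[\Delta^*cr_dF\to F\to\Delta^*cr_dF\]
are nonzero, so the first is onto and the second is injective. Their composite is the norm $\sum_{\sigma\in\Si_d}\sigma$. Hence the norm has finite nonzero rank $\dim F(s)$ on $V$. By case (i) of Lemma~\ref{lm-rank}, there is a simple submodule $V'\subset V$ on which an element of $R^{\otimes d}$ has finite nonzero rank.

Let $C$ be the image in $\End_K(V')$ of the $i$-th copy of $R$. The other copies commute with $C$. So $V'$ is a sum of homomorphic images of any nonzero $C$-submodule, and such a submodule is faithful. Case (ii) of the lemma gives a simple $C$-submodule $V_i$ and an element $c\in C$ with $0<\dim cV_i<\infty$. The division algebra $\End_R(V_i)$ acts on $cV_i$, so it is finite-dimensional and equals $K$. Moreover $V'$ is isotypic of type $V_i$ for the $i$-th copy of $R$. This holds for every $i$, so $V'\simeq V_1\otimes\dots\otimes V_d$.

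Let $\pi_i$ be the simple additive functor with $\pi_i(s)=V_i$; it is absolutely simple. A simple functor is determined by any of its nonzero values, viewed as a module. So $\pi_1\boxtimes\dots\boxtimes\pi_d$ is a summand of $cr_dF$, and $F$ is a quotient of $\pi_1\otimes\dots\otimes\pi_d$ by adjunction. Proposition~\ref{pr-dtv}(\ref{d3}) gives $F\simeq\bigotimes_\pi E_\pi\circ\pi$, where we omit the constant factors.

Each $E_\pi(\pi(s))$ is finite-dimensional. A nonconstant elementary functor $E$ vanishes at $0$, so $E(\bigoplus W_j)$ contains $\bigoplus E(W_j)$. It therefore takes infinite-dimensional spaces to infinite-dimensional spaces. Hence each $\pi(s)$ is finite-dimensional. On $\PP(A)$, this forces all the values of $\pi$ to be finite-dimensional.\qed

\begin{rem}
The last assertion of the theorem holds over any field $K$. As a functor to $K$-vector spaces, $F\otimes\bar K$ is a sum of copies of $F$, so its nonzero subquotients are nonzero at $s$. It thus has finite length in $\F(A,\bar K)$, and the theorem applies to its composition factors.
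\end{rem}

\part{Functors on $\PP(A)$ and applications}

\section{Finiteness properties}

\subsection{One noetherian value}

\begin{thm}\label{th-ring}
Let $A$ be a ring. Suppose that $F:\PP(A)\to\E$ has support $A^n$ and that $F(A^{n+1})$ is noetherian. Then the values of $F$ are noetherian, $F$ is noetherian, and $F$ is quasi-polynomial.
\end{thm}

The next lemma is essentially due to Sam and Snowden \cite[\S8]{SS}; see also \cite{Dj}. We recall the argument, since $\E$ is an arbitrary abelian category here.

\begin{lm}\label{lm-ss}
Let $M$ be a noetherian object of $\E$ and $\Sigma$ a finite set. The contravariant functor $X\mapsto\bigoplus_{w\in\Sigma^X}M$ on finite sets is noetherian.
\end{lm}

\begin{proof}
For $w\in\Sigma^N$ and $w'\in\Sigma^{N'}$, write $w\preceq w'$ if $w'=w\circ\phi$ for a surjection $\phi$ such that $i\mapsto\min\phi^{-1}(i)$ is increasing. Every infinite sequence has an infinite $\preceq$-increasing subsequence. To see this, mark the first occurrence of each letter. By Higman's lemma \cite{Hig}, we may pass to a subsequence whose terms use the same letters and in which each marked term embeds in the next as a subsequence. Given such an embedding of $w$ in $w'$, let $\phi$ be its inverse on its image. Send every other position of $w'$ to the first occurrence in $w$ of the same letter.

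Order each $\Sigma^N$ lexicographically. The maps $v\mapsto v\circ\phi$ above are strictly increasing. For a subfunctor $Q$, let $L_w(Q)\subset M$ be the image of $Q(N)\cap\bigoplus_{v\le w}M$ in the summand $w$. Then $w\preceq w'$ implies $L_w(Q)\subset L_{w'}(Q)$. Given a chain $Q_1\subsetneq Q_2\subsetneq\cdots$, we can choose $w_i$ with $L_{w_i}(Q_i)\subsetneq L_{w_i}(Q_{i+1})$. Along a $\preceq$-increasing subsequence, the $L_{w_i}(Q_i)$ form a strictly increasing chain in $M$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ring}]
The summand $M=F(A^n)$ of $F(A^{n+1})$ is noetherian. For $h:A^n\to A$, put $\gamma_h=(1;h):A^n\to A^{n+1}$. Choose a finite set $\Sigma\subset\Hom(A^n,A)$ such that every $\im F(\gamma_h)$ lies in $\sum_{e\in\Sigma}\im F(\gamma_e)$.

Let $f:A^n\to A^N$ have rows $h_1,\dots,h_N$, and fix $i$. There is a map $c:A^{n+1}\to A^N$, depending only on the other rows, such that $c\gamma_h$ is $f$ with its $i$-th row replaced by $h$. Hence $\im F(f)\subset\sum_{e\in\Sigma}\im F(c\gamma_e)$. Doing this for each row in turn, we find that $\im F(f)$ lies in the sum of the $\im F(w)$, where $w$ runs over the maps with all rows in $\Sigma$. Since $A^n$ is a support, we obtain epimorphisms
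\[\bigoplus_{w\in\Sigma^X}M\longrightarrow F(A^X),\]
natural in the finite set $X$. So the values of $F$ are noetherian. A subfunctor of $F$ is determined by its values on the $A^X$, so $F$ is noetherian by Lemma~\ref{lm-ss}. Finally, Theorem~\ref{th-main} with $y=A$ shows that $F$ is quasi-polynomial, because every object is a summand of some $A^N$.
\end{proof}

\subsection{Consequences}

\begin{cor}[Conjecture 11.11 of \cite{DTV}]\label{cor-conj}
For every ring $A$ and every field $K$, the category $\F^\df(A,K)$ is locally noetherian. It is locally finite if all finite quotient rings of $A$ have order invertible in $K$.
\end{cor}

In characteristic $p$, the last hypothesis holds as soon as no quotient of $A$ by a right ideal is a nonzero finite $p$-group. This is the assumption made in the conjecture.

\begin{proof}
Every functor is the union of its finitely generated subfunctors, and these are noetherian by Theorem~\ref{th-ring}. By Proposition~\ref{pr-filt}, a finitely generated functor has a finite filtration by quotients of functors $T\otimes S$. Here $T$ is finitely generated and factors through a finite quotient of $A$, while $S$ is polynomial with finite-dimensional values. Under the last hypothesis, $T$, $S$ and $T\otimes S$ have finite length, by Proposition~\ref{pr-dtv}(\ref{d4}) and (\ref{d5}).
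\end{proof}

\begin{cor}\label{cor-nofinite}
Let $F$ be as in Theorem~\ref{th-ring}.
\begin{enumerate}
\item If $A$ has no nonzero finite quotient ring, $F$ is polynomial. It has finite length if its values do.
\item Let $\E$ be linear over a commutative ring $k$ in which the orders of the finite quotient rings of $A$ are invertible. Then $F$ is the diagonal of a unique bifunctor which factors through a finite quotient of $A$ in the first variable and is polynomial in the second.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{th-ring} with Proposition~\ref{pr-dtv}(\ref{d4}) and Proposition~\ref{pr-sep}.
\end{proof}

\begin{thm}\label{th-dicho}
Let $K$ be algebraically closed, and let $F$ be a simple functor of $\F(A,K)$ with $0<\dim F(A^n)<\infty$. The following are equivalent.
\begin{enumerate}
\item $F(A^{n+1})$ is finite-dimensional.
\item All the values of $F$ are finite-dimensional.
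\item $F\simeq T\otimes S$, with $T$ simple antipolynomial and $S$ simple polynomial.
\item The action $\M_n(A)\to\End_K F(A^n)$ has finite degree along $\M_n(I)$ for some cofinite ideal $I$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{th-ring} gives (1)$\Leftrightarrow$(2), and Theorem~\ref{th-simple} gives (2)$\Rightarrow$(3)$\Leftrightarrow$(4). Under (3), the space $S(A^n)$ is finite-dimensional and nonzero. So $S$ has finite-dimensional values by Theorem~\ref{th-onevalue}. So does $T$, and (2) follows.
\end{proof}

\begin{rem}\label{rem-sharp}
Let $L$ be an infinite commutative field and $n\geq1$. The linearised Grassmannian $V\mapsto K[\mathrm{Gr}_n(V)]$ is a simple functor of $\F(L,K)$ \cite[Ex.~A.4]{DTV}. Its value on $L^n$ has dimension $1$, and its value on $L^{n+1}$ is infinite-dimensional. It is not polynomial, hence not quasi-polynomial, since $L$ has no proper cofinite ideal. So $n+1$ cannot be lowered to $n$ in Theorem~\ref{th-ring}, and the conditions of Theorem~\ref{th-dicho} can fail.
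\end{rem}

\section{Finitely generated functors with finite-dimensional values}

In this section $K$ is algebraically closed, and \emph{module} means finite-dimensional left $A\otimes_\Z K$-module. A module $U$ is identified with the additive functor $U(x)=x\otimes_AU$.

\subsection{Definitions and statements}

\begin{defi}
A module is \emph{discrete} if it is killed by a cofinite ideal of $A$, and \emph{connected} if it has no discrete composition factor. The ring $A$ is \emph{$K$-split} if every module is the direct sum of a discrete module and a connected module.
\end{defi}

By induction on the length, $A$ is $K$-split if and only if the following two conditions hold.
\begin{enumerate}
\item[(S1)] Every extension, in either order, of a discrete simple module and a connected simple module splits.
\item[(S2)] A module whose composition factors are discrete is discrete.
\end{enumerate}

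\begin{thm}\label{th-filt}
Every finitely generated functor of $\F^\df(A,K)$ has a finite filtration with quotients $T_i\otimes S_i$, where $T_i$ is finitely generated and factors through a finite quotient of $A$, and $S_i$ is a simple polynomial functor of $\F^\df(A,K)$.
\end{thm}

\begin{thm}\label{th-split}
Let $K$ have characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item Every finitely generated functor of $\F^\df(A,K)$ is the diagonal of a bifunctor which factors through a finite quotient of $A$ in the first variable and is polynomial in the second.
\item The ring $A$ is $K$-split.
\end{enumerate}
\end{thm}

\begin{pr}\label{pr-noeth}
A left and right noetherian ring is $K$-split.
\end{pr}

\begin{proof}
If $I$ is cofinite, so are its powers. This gives (S2). For (S1), by duality it suffices to treat an extension $0\to L'\to U\to L\to0$ of simple modules with $L$ discrete and $L'$ connected. Replace $A$ by its image in $\End_K(U)$, and let $I$ and $P$ be the annihilators of $L$ and $L'$. The ideal $J=I\cap P$ satisfies $JI=0$, so it is a finitely generated right $A/I$-module and is finite. Its left annihilator is then a cofinite ideal, which kills the submodule $JU$ of $L'$. Hence $JU=0$, that is, $I\cap P=0$.

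The image of $I$ spans a nonzero ideal of the matrix algebra $\End_K(L')$, so it spans the whole algebra. There is a multilinear polynomial with integer coefficients whose values on this algebra are scalar and not all zero (Razmyslov; see \cite[\S1.4]{Row}). Evaluating it on $I$ gives $z\in I$ acting on $L'$ as a nonzero scalar. All commutators $[z,a]$ lie in $I\cap P=0$. So $z$ is central, and $\ker z$ is a complement to $L'$.
\end{proof}

\begin{ex}
Suppose that $K$ contains an element $\tau$ transcendental over $\FF_p$. The ring $A=\left(\begin{smallmatrix}\FF_p&\FF_p[\tau]\\0&\FF_p[\tau]\end{smallmatrix}\right)$ is finitely generated and right noetherian. Its module $K^2$ violates (S1). So the bifunctor decomposition fails for $A$, and one-sided noetherianity is not enough. The commutative ring $\FF_p\oplus K\varepsilon$, with $\varepsilon^2=0$, violates (S2) through its module $K[\varepsilon]$.
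\end{ex}

\subsection{Proof of Theorem~\ref{th-filt}}
An \emph{algebraic ring} is an affine variety $R$ over $K$ with a ring structure given by regular maps. The identity component $R^0$ of $(R,+)$ is an ideal of finite index. We use freely that homomorphisms of algebraic groups have closed image. The following lemma is of a standard kind; compare \cite{Gre,BRV}.

\begin{lm}\label{lm-conn}
If $U$ is a connected module, the Zariski closure $R$ of the image of $A$ in $\End_K(U)$ is connected.
\end{lm}

\begin{proof}
The span $KR^0$ is an ideal of the algebra $KR$. It kills no composition factor of $U$, since $A$ would act on that factor through $R/R^0$. Hence $1\in KR^0$.

Let $e\in R^0$ be an idempotent of maximal rank, and let $t\in(1-e)R^0(1-e)$. Let $C$ be the closure of $\Z[t]$, a commutative ring. The closed subgroups $t^kC$ stabilise, so $t^k=t^{2k}c$ for some $k\geq1$ and $c\in C$. Then $t^kc$ is an idempotent of $R^0$ orthogonal to $e$. It must vanish, so $t^k=0$. Thus $(1-e)R^0(1-e)$ is a semigroup of nilpotent matrices. By Levitzki's theorem it is triangularisable, so its span consists of nilpotent matrices. This span contains $1-e$. Hence $e=1$ and $R^0=R$.
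\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-filt}]
By Theorem~\ref{th-ring}, Proposition~\ref{pr-filt} and Proposition~\ref{pr-dtv}(\ref{d4}), it suffices to treat the subquotients of $T\otimes S$. Here $T$ is finitely generated and factors through a finite ring $A/I$, and $S$ is simple polynomial. Write $S=\bigotimes_\pi E_\pi\circ\pi$. Moving the factors with $\pi$ discrete into $T$, and shrinking $I$, we may assume that $U=\bigoplus_\pi\pi$ is connected.

Let $R$ be as in Lemma~\ref{lm-conn}. The closure of the image of $I$ has finite index in $R$, so it equals $R$. Thus every coset of $\M_{N,m}(I)$ in $\M_{N,m}(A)$ has dense image in $\M_{N,m}(R)$. Also, $S(g)$ is a regular function of the image of $g$ in $\M_{N,m}(R)$. A subfunctor of $T\otimes S$ is stable under $T(f)\otimes S(f+h)$ for all $h\in\M_{N,m}(I)$. By density it is stable under $T(f)\otimes S(g)$ for all $f$ and $g$. So it is the diagonal of a subfunctor of $T\boxtimes S$, and it equals $T'\otimes S$ for some $T'\subset T$ by Proposition~\ref{pr-dtv}(\ref{d1}). Finally, $T'$ is finitely generated because $T$ is noetherian.
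\end{proof}

\subsection{Proof of Theorem~\ref{th-split}: sufficiency}
Assume that $A$ is $K$-split. Let $F\in\F^\df(A,K)$ have support $s$.

\emph{Extension to an algebraic ring.} Let $W$ be the space of functions on $A$ spanned by the matrix coefficients of the maps $a\mapsto F(f+bag)$, for all $g:z\to A$, $b:A\to z'$ and $f:z\to z'$. As $s$ is a support, we may take $z=s$. Then
\[f+bag=(f,0,b)\circ\big(1_s\oplus(1;a)\big)\circ(1_s;g).\]
So $W$ is spanned by the coefficients of $a\mapsto F(1_s\oplus(1;a))$, and it is finite-dimensional. It is stable under translations and under left and right multiplications. Hence, for $w\in W$, the functions $w(a+a')$ and $w(aa')$ lie in $W\otimes W$. The closure $R$ of the image of the evaluation map $A\to W^*$ is therefore an algebraic ring, and $A\to R$ is a ring homomorphism with dense image.

A matrix coefficient of $F$ on $\M_{N,m}(A)$ lies in $W$ as a function of each entry. So it lies in $W^{\otimes Nm}$ and extends to a regular function on $\M_{N,m}(R)$. By density these extensions define a functor $\tilde F$ on $\PP(R)$ with $F\simeq\tilde F(-\otimes_AR)$. By Theorem~\ref{th-ring}, $F$ has some degree $\le d$ along a cofinite ideal. The closure of the image of this ideal contains $R^0$. So $\tilde F$ and the elements of $W$ have degree $\le d$ along $R^0$. Choose $k$ with $p^k>d$. In characteristic $p$ we have $u(p^kr)=u(r)^{p^k}$, and $W$ separates the points of $R$. It follows that $p^kR^0=0$.

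\emph{Splitting of $R$.} The algebraic group $R/pR$ is commutative and killed by $p$. It is thus the product of a vector group and a finite elementary abelian $p$-group \cite[Th.~3.4.7]{Spr}. So finitely many regular additive functions $\lambda:R\to K$ have common kernel $pR$. The functions $r'\mapsto\lambda(r'r)$, for $r\in R$, span a finite-dimensional space $U$. It is a regular $R$-module with annihilator $pR$.

Write $U=U_1\oplus U_2$, with $U_1$ discrete and $U_2$ connected. By density both summands are stable under $R$, and $R$ acts on $U_1$ through a finite ring. So $R^0$ kills $U_1$. By Lemma~\ref{lm-conn}, some $t\in R^0$ acts as the identity on $U_2$. Then $t$ is a central idempotent modulo $pR$. The element $t^2-t$ lies in $R^0\cap pR$, so it is nilpotent. Hence there is an idempotent $e\in t\Z[t]\subset R^0$ congruent to $t$ modulo $pR$.

The group $eR(1-e)$ lies in $pR$, so it equals $p\,eR(1-e)$. It also lies in $R^0$, so it is zero. The same holds for $(1-e)Re$, and $e$ is central. Put $R'=(1-e)R$. The ring $R'/pR'$ acts faithfully on $U_1$, so it is finite, and hence so is $R'/p^kR'$. The group $p^kR'$ is finite because $p^kR^0=0$. Thus $R=R'\times eR$, with $R'$ finite and $eR\subset R^0$. The bifunctor
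\[B(x,y)=\tilde F\big((x\otimes_AR')\oplus(y\otimes_AeR)\big)\]
has the required properties.\qed

\subsection{Proof of Theorem~\ref{th-split}: necessity}
Assume (1). For a module $U$, let $U^{\mathrm f}$ be its largest discrete submodule. Fix a cofinite ideal $I$ and put $\bar x=x/xI$. We consider subquotients $F$ of $x\mapsto K[\bar x]\otimes U(x)$ which are graded, in the sense that
\[F(x)=\bigoplus_{v\in\bar x}X(x,v),\qquad F(f)\,X(x,v)\subset X(x',fv).\]
They are finitely generated, by Proposition~\ref{pr-dtv}(\ref{d5}) and Theorem~\ref{th-ring}. So $F=\Delta^*B$ as in (1). Write $B(x,y)=B(x,0)\oplus\bar B(x,y)$. The subfunctor $B(-,0)$ of $F$ factors through a finite ring. Hence there is a cofinite ideal $I'\subset I$ such that
\begin{equation}\label{eq-fix}
F(1+a)\text{ is the identity on }B(A,0)\subset F(A)\text{ for all }a\in I'.
\end{equation}
Note that $F(1+a)$ is induced by $1\otimes(1+a)$ on $K[A/I]\otimes U$.

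The inclusions of $x$ and $y$ in $x\oplus y$ give a natural embedding $B(x,y)\subset F(x\oplus y)$. For $x=y$, its composite with the codiagonal $F(x\oplus x)\to F(x)$ is the identity. We claim that
\begin{equation}\label{eq-loc}
\bar B(x,y)\subset\bigoplus_{v\in\bar x}\ker\big(X(x\oplus y,(v,0))\to X(x,v)\big).
\end{equation}
For $J\subset\{1,\dots,k\}$, let $\delta_J:y\to y^k$ have the identity as its components in $J$, and $0$ elsewhere. For large $k$, the map $\sum_J(-1)^{|J|}F(1_x\oplus\delta_J)$ kills $B(x,y)$. Let $v'\ne0$ in $\bar y$. The component of index $(v,v',\dots,v')$ of the image comes only from $J=\{1,\dots,k\}$ and from the component of index $(v,v')$. For this $J$ the map $F(1_x\oplus\delta_J)$ is injective. So elements of $B(x,y)$ have no component of index $(v,v')$. Since $\bar B(x,y)$ maps to $0$ in $F(x)$, the claim follows.

\emph{First test functor.} Let $u_0\in U$, and take
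\[X(x,v)=K(\tilde v\otimes u_0)+x\otimes_AIU\subset U(x),\]
where $\tilde v$ lifts $v$. The kernels in \eqref{eq-loc} equal $y\otimes_AIU$. So the summand $\bar B(A,A)$ of $F(A)$ lies in $K[A/I]\otimes IU$. By \eqref{eq-fix}, $B(A,0)$ lies in $K[A/I]\otimes U^{\mathrm f}$. Since $[1]\otimes u_0\in F(A)$, we conclude that
\[U=U^{\mathrm f}+IU\quad\text{for every module $U$ and every cofinite ideal }I.\]
If the composition factors of $U$ are discrete, choose $I$ killing them. Then $I$ acts nilpotently on $U$, and iterating the equality gives $U=U^{\mathrm f}$. This is (S2). If $0\to L'\to U\to L\to0$ is an extension with $L$ discrete and $L'$ connected, choose $I$ killing $L$. Then $U^{\mathrm f}$ is a complement to $L'$. This is half of (S1).

\emph{Second test functor.} Suppose that $0\to L\to U\to L'\to0$ is a nonsplit extension of simple modules, with $L$ discrete and $L'$ connected. Choose $I$ killing $L$, and $u_0\in L$ nonzero. Take
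\[X(x,v)=U(x)/K(v\otimes u_0).\]
The kernels in \eqref{eq-loc} equal $U(y)$. So $Y=\bar B(A,A)$ is a submodule of $K[A/I]\otimes U$, where $A$ acts on the second factor. The projection $K[A/I]\otimes U\to F(A)$ is induced by the codiagonal, so it is injective on $Y$.

By \eqref{eq-fix}, the surjection $F(A)\to K[A/I]\otimes L'$ kills $B(A,0)$. Hence $Y$ maps onto $K[A/I]\otimes L'$. Since the extension does not split, $L$ is the radical of $U$, and therefore $Y=K[A/I]\otimes U$. But the nonzero element $[1]\otimes u_0$ maps to $0$ in $F(A)$. This contradiction completes the proof of (S1), and of the theorem.\qed

\end{document}
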